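# An elementary proof of the Kalton–Lancien–Fackler theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fackler, sharpening a theorem of Kalton and Lancien, proved that every non-Hilbertian Banach space with an unconditional basis has a Schauder basis $(f_m)$ for which the multiplier $f_m\mapsto 2^mf_m$ fails maximal regularity. The earlier proofs rest on structure theorems characterizing $c_0$ and $\ell^p$. We give a short, self-contained proof that uses no such theorem and has no exceptional cases. Its ingredients are a signed version of the Haar basis and the fourth moment of a Rademacher sum. We also give a short proof that maximal regularity does not extrapolate from $L^2$ to $L^p$, with an example that is self-adjoint on $L^2$ and includes $p=1$.

## 1. Introduction

Banach spaces are complex and infinite-dimensional, and "basis" means Schauder basis. Let $-A$ generate a $C_0$-semigroup $T$ on $X$. It has *maximal regularity* if, for every $f\in L^2(0,1;X)$, the mild solution of
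$$u'+Au=f,\qquad u(0)=0$$
belongs to $W^{1,2}(0,1;X)\cap L^2(0,1;D(A))$. The closed graph theorem then gives $\|u'\|_{L^2}\le C\|f\|_{L^2}$.

For a finitely supported sequence $(x_k)$ in $X$, put
$$\|(x_k)\|_R=\Big(\mathbb E\Big\|\sum_k\varepsilon_kx_k\Big\|^2\Big)^{1/2},$$
where the $\varepsilon_k$ are independent uniform signs. A family of operators is *R-bounded* if $\|(T_kx_k)\|_R\le C\|(x_k)\|_R$ for all such sequences and all $T_k$ in the family. Other exponents in $(1,\infty)$, and other bounded time intervals, give the same notions; see [KW].

We prove both main results of Fackler's paper [F1, Theorem 5.7 and Corollary 6.4].

**Theorem A.** *Let $X$ have an unconditional basis and not be isomorphic to $\ell^2$. Then $X$ has a basis $(f_m)$ with the following property. Define*
$$A\Big(\sum_m a_mf_m\Big)=\sum_m2^ma_mf_m$$
*on the vectors for which the right-hand side converges. Then $-A$ generates a holomorphic $C_0$-semigroup $T$ of angle $\pi/2$, the family $\{T(t):0\le t\le1\}$ is not R-bounded, and maximal regularity fails.*

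**Theorem B.** *There are consistent holomorphic $C_0$-semigroups $T_p$ of angle $\pi/2$ on $L^p(\mathbb R)$, $1\le p<\infty$, which have maximal regularity if and only if $p=2$. The generator of $T_2$ is self-adjoint.*

### Previous proofs

De Simon [dS] proved that holomorphic semigroups on Hilbert spaces have maximal regularity. Kalton and Lancien [KL1] proved that this property characterizes $\ell^2$ among spaces with an unconditional basis. They reduce to $c_0$ and $\ell^p$ by the Lindenstrauss–Tzafriri theorem on complemented block bases, which depends on Zippin's theorem on perfectly homogeneous bases. They then use Pełczyński's isomorphism $\ell^p\simeq(\bigoplus_n\ell^2_n)_{\ell^p}$ for $1<p<\infty$, and separate arguments for $c_0$ and $\ell^1$.

Fackler [F1] obtained the precise form in Theorem A from the Lindenstrauss–Zippin theorem: a space with an unconditional basis, other than $c_0$, $\ell^1$ and $\ell^2$, has a non-symmetric one. This route also passes through Zippin's theorem and Pełczyński's isomorphism, and it also needs separate constructions on $c_0$ and $\ell^1$.

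A third argument [KL2, Theorem 3.1] applies to spaces of nontrivial type. It uses the theorems of Figiel–Tomczak-Jaegermann and Pisier on complemented Euclidean subspaces.

For $L^p$ itself, Fackler gave a self-contained counterexample in [F2]. In [F3] he showed that the set of exponents with maximal regularity can be any subinterval of $(1,\infty)$ containing $2$.

### What is new

The new contribution is the proof. All the structure theorems above, together with the special cases, are replaced by the direct argument of Section 3.

The multiplier construction compares two bases, but only after averaging over signs. We may therefore compare the given unconditional basis with a *conditional* one. In every symmetric sequence space, including $c_0$ and $\ell^1$, one can write down a basis containing Rademacher vectors. Comparing with this basis gives the $\ell^2$ norm directly, without first identifying the space as some $\ell^p$.

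Theorem B needs only Section 2 and Hölder's inequality. Self-adjointness and the endpoint $p=1$ are additions to the statement in [F1].

### Borrowed ideas

Lemma 1 is the standard multiplier construction of Baillon–Clément and Venni [BC, V]. Interlacing two sequences and mixing them in pairs appears in [KL2, F1]. The times $2^{-m}\log2$, the use of permuted bases, and the comparison of Rademacher functions with disjoint functions in $L^p$ follow [F1]. Testing maximal regularity on exponentials follows [KL1, CP]. Estimating Rademacher vectors through the growth of $\|e_1+\dots+e_m\|$ is an idea from Tzafriri [T]. We prove what we need from these sources.

## 2. A semigroup that exchanges two sequences

Let $P_0=0,P_1,P_2,\dots$ be bounded projections on $X$ such that
$$P_mP_n=P_{\min(m,n)},\qquad P_m\to I\ \text{ strongly}.\tag{1}$$
The partial sum projections of a basis are an example. Put $D_m=P_m-P_{m-1}$, and define $Ax=\sum_m2^mD_mx$ whenever the series converges.

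**Lemma 1.** *The operator $-A$ generates the holomorphic $C_0$-semigroup*
$$T(z)=\sum_{m\ge1}\big(e^{-2^mz}-e^{-2^{m+1}z}\big)P_m,\qquad \operatorname{Re}z>0.\tag{2}$$

*Proof.* The $P_m$ are uniformly bounded, so the series converges locally uniformly in operator norm. Since
$$\sum_m\big|e^{-2^mz}-e^{-2^{m+1}z}\big|\le\int_0^\infty|z|e^{-s\operatorname{Re}z}\,ds=\frac{|z|}{\operatorname{Re}z},$$
$T$ is bounded on each sector of angle less than $\pi/2$. Telescoping gives $T(z)D_m=D_mT(z)=e^{-2^mz}D_m$. The ranges of the $D_m$ span a dense subspace, so the semigroup law and strong continuity follow.

Let $-B$ be the generator. If $x\in D(B)$, then $D_mBx=2^mD_mx$, so $x\in D(A)$ and $Ax=Bx$. If $x\in D(A)$, then $P_nx\to x$ and $BP_nx\to Ax$, so $x\in D(B)$ because $B$ is closed. ∎

A sequence is *seminormalized* if its norms are bounded above and away from zero. Call $(x_k)$ and $(y_k)$ *R-equivalent* if there is a constant $C$ such that
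$$C^{-1}\|(a_kx_k)\|_R\le\|(a_ky_k)\|_R\le C\|(a_kx_k)\|_R$$
for all finitely supported scalar sequences $(a_k)$. Neither notion changes under an equivalent renorming.

**Lemma 2.** *Let $(x_k)$ and $(y_k)$ be seminormalized, with*
$$x_k+y_k\in D_{2k-1}X,\qquad x_k-y_k\in D_{2k}X.$$
*Suppose that either*

(a) *$\{T(t):0\le t\le1\}$ is R-bounded, or*

(b) *maximal regularity holds.*

*Then $(x_k)$ and $(y_k)$ are R-equivalent.*

*Proof.* Put $\xi_k=2^{2k-1}$. The vectors $x_k+y_k$ and $x_k-y_k$ are multiplied by $\xi_k$ and $2\xi_k$, respectively, under $A$.

(a) At time $t_k=\xi_k^{-1}\log2$, the semigroup multiplies these vectors by $1/2$ and $1/4$. So $8T(t_k)-3I$ fixes the first and negates the second. That is,
$$(8T(t_k)-3I)x_k=y_k,\qquad(8T(t_k)-3I)y_k=x_k.$$
These operators form an R-bounded family, which proves the claim.

(b) By [CP], condition (b) implies (a), but here is a direct argument. We use two standard consequences of convexity, the second being the contraction principle:
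$$\max_k\|z_k\|\le\|(z_k)\|_R,\qquad\|(b_kz_k)\|_R\le2\max_k|b_k|\,\|(z_k)\|_R.\tag{3}$$
Put
$$v_k=\frac{x_k+y_k}{2(1+i)}+\frac{x_k-y_k}{2(2+i)}=\alpha x_k+\beta y_k.$$
Here $\beta\ne0$, and $(i\xi_k+A)v_k=\xi_kx_k$. For finitely supported $(a_k)$, let
$$w(t)=\sum_k\varepsilon_ka_k\xi_k^{-1}e^{i\xi_kt}v_k,\qquad g(t)=w'(t)+Aw(t)=\sum_k\varepsilon_ka_ke^{i\xi_kt}x_k.$$
The function $u(t)=tw(t)$ satisfies $u(0)=0$ and $u'+Au=tg+w$. Maximal regularity gives
$$\|tw'\|_{L^2}\le C\|g\|_{L^2}+(C+1)\|w\|_{L^2}.$$
Since $\sum\xi_k^{-1}<1$ and the sequences are seminormalized, $\|w(t)\|\le C'\max_k\|a_kx_k\|$. Take the $L^2$ norm over the signs, and use (3) at each $t$ to remove the factors $e^{i\xi_kt}$. This yields
$$\|(a_kv_k)\|_R\le C''\|(a_kx_k)\|_R.$$
As $y_k=\beta^{-1}(v_k-\alpha x_k)$, one of the required inequalities follows. The other follows by interchanging $x_k$ and $y_k$. ∎

## 3. Spaces whose bases are all R-equivalent

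**Proposition 3.** *Let $Z$ have an unconditional basis. If any two seminormalized bases of $Z$ are R-equivalent, then $Z$ is isomorphic to $\ell^2$.*

*Proof.* Use the unconditional basis $(e_k)$ to regard $Z$ as a sequence space. After renorming and rescaling, we may assume that $\|e_k\|=1$ and that $|x|\le|y|$ coordinatewise implies $\|x\|\le\|y\|$. In particular, $\|(a_ke_k)\|_R=\|a\|$.

**Step 1. We may assume that the norm is permutation invariant.**

Each permutation of $(e_k)$ is a basis. By hypothesis, each operator $U_\pi:e_k\mapsto e_{\pi(k)}$ is therefore bounded. We recall the standard argument that these operators are uniformly bounded.

Suppose they are not. Given $j$ and a finite set $F\subset\mathbb N$, choose $\pi$ and a finitely supported $x$ with $\|x\|\le1$ and $\|U_\pi x\|>j+2|F|$. Delete the coordinates of $x$ in $F\cup\pi^{-1}(F)$. Then $\|x\|\le1$ and $\|U_\pi x\|>j$, and the union $G$ of the supports of $x$ and $U_\pi x$ misses $F$. The restriction of $\pi$ to the support of $x$ extends to a permutation of $G$.

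Repeating this for $j=1,2,\dots$ gives permutations of pairwise disjoint finite sets. They combine into a single permutation with $U_\pi$ unbounded, a contradiction.

Replace the norm by $\sup_\pi\|U_\pi x\|$. The norm of the indicator of an $m$-element set now depends only on $m$. Call it $\lambda(m)$. It is nondecreasing in $m$.

**Step 2. There is a basis containing Rademacher vectors.**

Split $\mathbb N$ into consecutive intervals $\Omega_1,\Omega_2,\dots$ with $|\Omega_n|=2^n$. Fix $n$ and identify $\Omega_n$ with $\{-1,1\}^n$. Let $\mu$ be the uniform probability on $\Omega_n$, and let $r_1,\dots,r_n$ be the coordinate functions. We regard functions on $\Omega_n$ as vectors of $Z$. Orthogonality refers to $L^2(\mu)$, while $\|\cdot\|$ remains the norm of $Z$.

Averaging over the cells of a partition of $\Omega_n$ is a contraction for $\|\cdot\|$, since it is the mean of the permutation operators that preserve each cell.

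Start from the trivial partition and split one cell at a time: first according to $r_1$, then each cell according to $r_2$, and so on. Let $M_j$ be the averaging operator at the stage with $j$ cells. The Haar basis $h_1=1,h_2,\dots,h_{2^n}$ is the orthogonal basis adapted to this chain: $M_j$ is the orthogonal projection onto $\operatorname{span}(h_1,\dots,h_j)$.

In particular, $h_1,\dots,h_{2^k}$ span the space $V_k$ of functions of $r_1,\dots,r_k$. Since $V_k=V_{k-1}\oplus r_kV_{k-1}$ orthogonally, the list
$$1;\quad r_1h_1;\quad r_2h_1,\ r_2h_2;\quad\dots;\quad r_nh_1,\dots,r_nh_{2^{n-1}}\tag{4}$$
is also an orthogonal basis. It contains every $r_k=r_kh_1$. Its first partial sum projection is $M_1$, and the one ending at $r_kh_j$ is
$$f\longmapsto M_{2^{k-1}}f+r_kM_j(r_kf).$$
All these projections have norm at most $2$.

Normalize the vectors in (4) and concatenate the lists for $n=1,2,\dots$. The resulting partial sum projections have norm at most $3$ and converge to the identity on finitely supported vectors. So we obtain a normalized basis of $Z$.

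By hypothesis this basis is R-equivalent to $(e_k)$. Apply this to coefficients supported at the positions of the vectors $r_k/\lambda(2^n)$, $1\le k\le n$, in the $n$th list. By permutation invariance, the positions do not affect the norm of the corresponding combination of the $e_k$. Also, $\sum\varepsilon_ka_kr_k$ is a rearrangement of $\sum a_kr_k$ for every choice of signs. Hence there is a constant $C$, independent of $n$ and $a\in\mathbb C^n$, such that
$$C^{-1}\|a\|\le\frac{\|f\|}{\lambda(2^n)}\le C\|a\|,\qquad\text{where } f=\sum_{k=1}^na_kr_k\ \text{ on }\Omega_n.\tag{5}$$

**Step 3. The lower $\ell^2$ estimate.**

Let $\sum|a_k|^2=1$. Expanding the powers gives
$$\int|f|^2\,d\mu=1,\qquad\int|f|^4\,d\mu\le3.$$
Hölder's inequality $\int|f|^2\le(\int|f|)^{2/3}(\int|f|^4)^{1/3}$ then gives $\int|f|\,d\mu\ge3^{-1/2}$. Therefore
$$\|f\|\ge\big\|M_1|f|\big\|\ge3^{-1/2}\lambda(2^n).$$
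By (5) and homogeneity, $\|a\|\ge c\|a\|_{\ell^2}$ for all finitely supported $a$, where $c=1/(\sqrt3\,C)$. In particular, $\lambda(m)\ge c\sqrt m$.

**Step 4. The upper $\ell^2$ estimate.**

By Step 3, the sequence $2^{-n/3}\lambda(2^n)$, $n\ge0$, tends to infinity. So there are arbitrarily large $n$ at which it is at least as large as all its earlier terms. For such an $n$, rounding $m$ up to a power of two gives
$$\frac{\lambda(m)}{\lambda(2^n)}\le\Big(\frac{2m}{2^n}\Big)^{1/3},\qquad1\le m\le2^n.\tag{6}$$

Let $a$ be finitely supported with $\|a\|_{\ell^2}=1$. Choose such an $n$ beyond its support, and form $f$ as in (5). We have $|f|=\int_0^\infty1_{\{|f|>t\}}\,dt$, and the fourth moment bound gives $\mu(|f|>t)\le\min(1,3t^{-4})$. The triangle inequality and (6) yield
$$\frac{\|f\|}{\lambda(2^n)}\le\int_0^\infty\big(2\mu(|f|>t)\big)^{1/3}dt\le\int_0^\infty\big(2\min(1,3t^{-4})\big)^{1/3}dt.$$
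The last integral is a finite absolute constant. By (5), $\|a\|\le C'\|a\|_{\ell^2}$ for all finitely supported $a$. Together with Step 3, this proves $Z\simeq\ell^2$. ∎

## 4. Proof of Theorem A

Write $X=Y\oplus Z$, where $Y$ and $Z$ are the closed spans of the odd and the even vectors of an unconditional basis.

Suppose that every seminormalized basis of $Y$ were R-equivalent to every seminormalized basis of $Z$. By transitivity, both spaces would satisfy the hypothesis of Proposition 3, and $X$ would be isomorphic to $\ell^2$. So there are seminormalized bases $(x_k)$ of $Y$ and $(y_k)$ of $Z$ that are not R-equivalent. Put
$$f_{2k-1}=x_k+y_k,\qquad f_{2k}=x_k-y_k.$$

This is a basis of $X$. Indeed, given $x=\sum a_kx_k+\sum b_ky_k$, assign the coefficients $(a_k+b_k)/2$ and $(a_k-b_k)/2$ to $f_{2k-1}$ and $f_{2k}$. The even partial sums converge to $x$. The terms tend to zero because $a_k,b_k\to0$, so the whole series converges to $x$. Projecting onto $Y$ and $Z$ shows that the coefficients are unique.

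Apply Section 2 to the partial sum projections of $(f_m)$. By Lemma 1, $-A$ generates a holomorphic $C_0$-semigroup of angle $\pi/2$. By Lemma 2, this semigroup is not R-bounded on $[0,1]$, and maximal regularity fails. ∎

**Remark.** The operator $2P_{2k-1}-I$ also exchanges $x_k$ and $y_k$. So the partial sum projections of $(f_m)$ are not R-bounded either. This recovers [F1, Theorem 7.2].

## 5. Proof of Theorem B

For $k\ge1$, let
$$r_k(s)=1_{[0,1)}(s)\operatorname{sign}\sin(2^k\pi s),\qquad\chi_k=1_{[k,k+1)}.$$
Put $Q_0=0$. For $k\ge1$, let $Q_kf$ be obtained by averaging $f$ over each dyadic interval of length $2^{-k}$ in $[-k-1,k+1)$ and setting it to zero elsewhere. The $Q_k$ are contractions on $L^p(\mathbb R)$ and converge strongly to $I$ for $1\le p<\infty$. Both $r_k$ and $\chi_k$ are fixed by $Q_k$ and annihilated by $Q_{k-1}$.

Define
$$W_kf=\frac12\Big(\int_{\mathbb R}f\,(r_k+\chi_k)\Big)(r_k+\chi_k),\qquad P_{2k-1}=Q_{k-1}+W_k,\qquad P_{2k}=Q_k.$$
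On $L^2$, the $P_m$ are orthogonal projections of finite rank with increasing ranges. Since $|r_k+\chi_k|$ is the indicator of a set of measure $2$, Hölder's inequality shows that $W_k$ is a contraction on every $L^p$. Moreover, $W_k=W_k(I-Q_{k-1})\to0$ strongly. Thus (1) holds on every $L^p(\mathbb R)$, $1\le p<\infty$.

Lemma 1 gives holomorphic $C_0$-semigroups $T_p$ of angle $\pi/2$. They are consistent because formula (2) does not depend on $p$.

On $L^2$, the operator $A$ is diagonal in an orthonormal basis, with eigenvalues $2^m$, so it is self-adjoint. Each kernel $2^me^{-2^mt}$ has integral $1$ on $(0,\infty)$. Young's inequality in each coordinate therefore gives $\|Au\|_{L^2}\le\|f\|_{L^2}$ for the mild solution $u$, and maximal regularity holds.

Now let $p\ne2$. The sequences $(r_k)$ and $(\chi_k)$ are normalized in $L^p$. The function $r_k+\chi_k$ is fixed by $D_{2k-1}=W_k$, and $r_k-\chi_k$ is fixed by $D_{2k}=Q_k-Q_{k-1}-W_k$. For every choice of signs, comparison with the $L^2(0,1)$ norm gives
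$$\Big\|\sum_{k=1}^n\varepsilon_kr_k\Big\|_p\le\sqrt n\quad(p<2),\qquad\Big\|\sum_{k=1}^n\varepsilon_kr_k\Big\|_p\ge\sqrt n\quad(p>2).$$
On the other hand, $\|\sum_{k=1}^n\varepsilon_k\chi_k\|_p=n^{1/p}$. So the two sequences are not R-equivalent. By Lemma 2, $T_p$ is not R-bounded on $[0,1]$ and does not have maximal regularity. ∎

## References

[BC] J.-B. Baillon and Ph. Clément, *Examples of unbounded imaginary powers of operators*, J. Funct. Anal. 100 (1991), 419–434.

[CP] Ph. Clément and J. Prüss, *An operator-valued transference principle and maximal regularity on vector-valued $L_p$-spaces*, in: Evolution Equations and Their Applications in Physical and Life Sciences, Dekker, 2001, 67–87.

[dS] L. de Simon, *Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine*, Rend. Sem. Mat. Univ. Padova 34 (1964), 205–223.

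[F1] S. Fackler, *The Kalton–Lancien theorem revisited: maximal regularity does not extrapolate*, J. Funct. Anal. 266 (2014), 121–138; arXiv:1210.4333.

[F2] S. Fackler, *Regularity properties of sectorial operators: counterexamples and open problems*, arXiv:1407.1142.

[F3] S. Fackler, *Maximal regularity: positive counterexamples on UMD-Banach lattices and exact intervals for the negative solution of the extrapolation problem*, Proc. Amer. Math. Soc. 144 (2016), 2015–2028.

[KL1] N. J. Kalton and G. Lancien, *A solution to the problem of $L^p$-maximal regularity*, Math. Z. 235 (2000), 559–568.

[KL2] N. J. Kalton and G. Lancien, *$L^p$-maximal regularity on Banach spaces with a Schauder basis*, Arch. Math. 78 (2002), 397–408.

[KW] P. C. Kunstmann and L. Weis, *Maximal $L_p$-regularity for parabolic equations, Fourier multiplier theorems and $H^\infty$-functional calculus*, in: Lecture Notes in Math. 1855, Springer, 2004, 65–311.

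[T] L. Tzafriri, *On Banach spaces with unconditional bases*, Israel J. Math. 17 (1974), 84–93.

[V] A. Venni, *A counterexample concerning imaginary powers of linear operators*, in: Lecture Notes in Math. 1540, Springer, 1993.
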